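\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\conv}{\mathbin{\square}}

\begin{document}

\title{AN ELEMENTARY CONSTRUCTION OF A UNIFORMLY CONVEX HEREDITARILY INDECOMPOSABLE BANACH SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Ferenczi's theorem that a uniformly convex Banach space can be hereditarily indecomposable. The norm is an $\ell_4$-sum of seminorms defined by finite averages. No complex interpolation is used, and the scalars may be real or complex.
\end{abstract}

\paragraph{Introduction}
An infinite-dimensional Banach space is {\em hereditarily indecomposable} if no two of its infinite-dimensional closed subspaces form a topological direct sum. The first such space is due to Gowers and Maurey \cite{GM}. We give a new proof of the following result of Ferenczi \cite{F}.

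\paragraph{Theorem}
{\em Over the real field and over the complex field, there is a uniformly convex hereditarily indecomposable Banach space with a bimonotone basis.}

\medskip

The proof in \cite{F} interpolates a measurable family of Gowers--Maurey spaces, codes analytic functions, and transfers the estimates of \cite{GM} from the boundary of a strip to its interior. We know of no later proof that avoids these steps.

Here the space carries a chain of equivalent norms, related by $N_j^4=N_{j+1}^4+t_j^4$, where $t_j$ is built from $N_{j+1}$. The operations of Gowers and Maurey do not preserve Clarkson's inequality, but they do preserve it up to a shift of one parameter. Averaging over a long range of that parameter makes the shift negligible, and this gives uniform convexity. The hereditary indecomposability is then read off from the sequences $(t_j(x))_j$, which we can make almost disjoint in $\ell_4$. The only outside fact used in the proof is the gliding hump principle.

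Several ingredients are classical. The coding comes from Maurey and Rosenthal \cite{MR} and from \cite{GM}, with even and odd levels as in \cite{AD}. Lemma~2 is a form of James's blocking argument \cite{J}, and rapidly increasing sequences come from \cite{S,GM}. Partition norms with $\ell_2$-sums go back to \cite{FJ}, and occur in a hereditarily indecomposable space in \cite{AB}. Summing over the levels, in place of taking a supremum, appears in \cite{OS}. The seminorms $R_h$ in 2.1 are $K$-functionals, and averaging them imitates the real method of Lions and Peetre \cite{LP}. The closest precedent for one step of our construction is \cite[Theorem 9]{CKKM}. There, complex interpolation gives a renorming of $\ell_2$ with controlled modulus of convexity and no $C$-unconditional basic sequence, for one given $C$.

\section{A class of uniformly convex norms}

\subsection{Definitions}

We work in the space $c_{00}$ of finitely supported sequences, with unit vectors $e_i$. Intervals of $\N=\{1,2,\dots\}$ may be infinite, and $Ex$ denotes the restriction of $x$ to $E$. The smallest interval containing the support of $x$ is $\ran x$. Vectors are {\em successive}, written $x_1<x_2<\cdots$, when their ranges follow one another. A {\em block subspace} is the linear span of infinitely many successive non-zero vectors.

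Every seminorm $p$ below is defined on $c_{00}$ and is {\em bimonotone}: $p(Ex)\le p(x)$ for all intervals $E$. The following two operations preserve this property:
\begin{align*}
V_np(x)&=\max_{\mathcal P}\Bigl(\sum_{E\in\mathcal P}p(Ex)^2\Bigr)^{1/2},\\
(p\conv q)(x)&=\inf_{x'+x''=x}\bigl(p(x')^2+q(x'')^2\bigr)^{1/2}.
\end{align*}
Here $\mathcal P$ runs over the partitions of $\N$ into at most $n$ intervals. The seminorm $V_np$ increases with $n$ and with $p$. We shall use freely the inequalities
\[ p\le V_np\le\sqrt n\,p,\qquad V_mV_np\le V_{mn}p,\qquad V_n(p+q)\le V_np+V_nq .\]

A {\em test map} is one of the following linear maps on $c_{00}\times c_{00}$:
\[ (x,y)\mapsto\Bigl(\frac{x+y}{\sqrt2},\frac{x-y}{\sqrt2}\Bigr),\qquad
(x,y)\mapsto\bigl([1,n]x+[n+1,\infty)y,\ 0\bigr)\quad(n\in\N).\]
For $A\ge1$, we write $p\prec_Aq$ if
\[ \bigl(p(u)^4+p(v)^4\bigr)^{1/4}\le A\bigl(q(x)^2+q(y)^2\bigr)^{1/2}\]
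whenever $(u,v)$ is the image of $(x,y)$ under a test map. We call $p$ {\em $A$-good} if $p\prec_Ap$. For such $p$, the first test map gives Clarkson's inequality up to a constant,
\begin{equation}\label{clarkson}
p\Bigl(\frac{x+y}2\Bigr)^4+p\Bigl(\frac{x-y}2\Bigr)^4\le A^4\,\frac{p(x)^4+p(y)^4}2 .
\end{equation}
The other test maps give, by induction, for successive $x_1,\dots,x_n$,
\begin{equation}\label{upper}
p(x_1+\cdots+x_n)\le A^{n-1}\Bigl(\sum_i p(x_i)^2\Bigr)^{1/2}.
\end{equation}

We fix $m_j=16^{j^2}$ for $j\ge0$ and $s_1=2$. For $j\ge1$ we set
\[ d_j=8j^2m_{j+1}^2s_j^3,\qquad a_j=4^{d_j},\qquad b_j=a_j^{d_j},\qquad s_{j+1}=a_jb_j,\]
and also $w_j=2j/m_j$ and $A_j=\exp(s_j^{-3})$. The index $j$ is called the {\em level}. Since $m_jw_l\le 2l\,16^{-l}\le4^{-l}$ for $l>j$, we have
\begin{equation}\label{weights}
\sum_{l>j}w_l\le 2^{-j-1}/m_j\quad(j\ge0),\qquad\text{and so}\qquad\prod_{l\ge1}(1+w_l)\le2 .
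\end{equation}
From $a_j=4^{d_j}$ we get
\begin{equation}\label{large}
a_j^{1/4}\ge2^jm_j\sqrt{s_j},\qquad a_j^{1/s_j}>4m_j^2s_j^2,\qquad 2^{a_j}\ge3a_j^2 .
\end{equation}
In particular $s_j^2\le a_j\le s_{j+1}$ and $a_j>j+1$.

Now let $t_j$ and $\gamma_j$, $j\ge1$, be seminorms such that
\[ N_j(x)=\Bigl(\|x\|_4^4+\sum_{l\ge j}t_l(x)^4\Bigr)^{1/4}\]
is finite on $c_{00}$. Suppose that, for every $j$,
\begin{itemize}
\item[(A)] $V_{a_j}N_{j+1}\le m_jt_j\le 2j\,V_{b_j}N_{j+1}$;
\item[(B)] $j\gamma_j/(2\sqrt{a_j})\le m_jt_j\le V_{b_j}N_{j+1}+j\gamma_j$;
\item[(C)] $N_j$ is $A_j$-good;
\item[(D)] $V_{a_j}N_j\le2m_jN_j$.
\end{itemize}
We denote by $\XX$ the class of completions of $c_{00}$ under the norms $\|\cdot\|=N_1$ that arise in this way. In each of them $(e_i)$ is a bimonotone basis. For the rest of this section we fix $X\in\XX$, and we put
\[ F_j=V_{s_j}N_j .\]

\subsection{Properties of $\XX$}

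The first lemma collects the operations that respect the relation $\prec_A$. It will be used in Section 2 to obtain (C).

\paragraph{Lemma 1}
{\em
\begin{itemize}
\item[(a)] Every $p$ satisfies $p\prec_12p$. Each seminorm $x\mapsto|x(i)|$ is $1$-good.
\item[(b)] If $p_i\prec_Aq_i$ for finitely many indices $i$, and $r\in\{2,4\}$, then $(\sum p_i^r)^{1/r}\prec_A(\sum q_i^r)^{1/r}$.
\item[(c)] If $p_1\prec_Aq_1$ and $p_2\prec_Aq_2$, then $p_1\conv p_2\prec_Aq_1\conv q_2$.
\item[(d)] If $p$ is $A$-good, then $V_np\prec_{A^n}V_{2n}p$.
\end{itemize}}

{\em Proof } Let $U$ be a test map and $(u,v)=U(x,y)$.

(a) Both $p(u)$ and $p(v)$ are at most $p(x)+p(y)\le\sqrt2\,(p(x)^2+p(y)^2)^{1/2}$, and $2^{1/4}\sqrt2\le2$. For the second claim, note that $|u(i)|^2+|v(i)|^2\le|x(i)|^2+|y(i)|^2$.

(b), (c) Given pairs $(u_i,v_i)=U(x_i,y_i)$, let $\alpha,\beta,\xi,\eta$ be the sequences $(p_i(u_i))$, $(p_i(v_i))$, $(q_i(x_i))$, $(q_i(y_i))$. Minkowski's inequality and the hypothesis give
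\begin{align*}
\bigl(\|\alpha\|_r^4+\|\beta\|_r^4\bigr)^{1/4}&\le\bigl\|(\alpha^4+\beta^4)^{1/4}\bigr\|_r\\
&\le A\bigl\|(\xi^2+\eta^2)^{1/2}\bigr\|_r\le A\bigl(\|\xi\|_r^2+\|\eta\|_r^2\bigr)^{1/2}.
\end{align*}
For (b), take $(x_i,y_i)=(x,y)$ for all $i$. For (c), take $r=2$ and pass to the infimum over all decompositions $x=x_1+x_2$, $y=y_1+y_2$.

(d) Choose partitions at which $V_np(u)$ and $V_np(v)$ are attained, and let $\mathcal R$ be their common refinement. It has at most $2n$ intervals, and it cuts each interval of the two partitions into at most $n$ pieces. Put $q(z)=(\sum_{E\in\mathcal R}p(Ez)^2)^{1/2}$. By (\ref{upper}), $V_np\le A^{n-1}q$ at $u$ and at $v$. Since $U$ commutes with restrictions to intervals, each $z\mapsto p(Ez)$ is $A$-good, and so is $q$ by (b). Finally $q\le V_{2n}p$. \hfill$\Box$

\paragraph{Proposition 1}
{\em For $l<J$ we have $F_l\le2F_J$ and $t_l\le V_{s_l}t_l\le2w_lF_J$. For every $J$,}
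\[ N_J\le\|\cdot\|\le2F_J\le2\sqrt{s_J}\,N_J .\]

{\em Proof } By (A), $V_{s_l}t_l\le w_lV_{s_lb_l}N_{l+1}\le w_lF_{l+1}$. As $N_l\le N_{l+1}+t_l$, it follows that $F_l\le(1+w_l)F_{l+1}$. Now iterate, using (\ref{weights}), and note that $\|\cdot\|\le F_1$. \hfill$\Box$

\paragraph{Proposition 2}
{\em Every space in $\XX$ is uniformly convex.}

\medskip

{\em Proof } Let $x,y\in c_{00}$ satisfy $\|x\|,\|y\|\le1$ and $\|x-y\|\ge\epsilon$. Write $\|\cdot\|^4=N_k^4+\sum_{l<k}t_l^4$. Apply (\ref{clarkson}) to $N_k$, and use the convexity of each $t_l^4$. This gives
\[ \Bigl\|\frac{x+y}2\Bigr\|^4+N_k\Bigl(\frac{x-y}2\Bigr)^4\le A_k^4 .\]
Hence, by Proposition 1,
\[ \Bigl\|\frac{x+y}2\Bigr\|^4\le\exp(4s_k^{-3})-\frac{\epsilon^4}{256\,s_k^2}.\]
The right-hand side is less than $1$ for a large $k$ depending only on $\epsilon$. The conclusion extends to $X$ by density. \hfill$\Box$

\subsection{Averages}

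\paragraph{Lemma 2}
{\em For every $J$, each block subspace contains a vector $x$ with $N_J(x)=1$ and $F_J(x)\le2$.}

\medskip

{\em Proof } Write $p=N_J$, $s=s_J$ and $a=a_J$. Take $y_1<\cdots<y_a$ in the subspace with $p(y_i)=1$. For a non-empty interval $I\subset[1,a]$, put
\[ y_I=\sum_{i\in I}y_i,\qquad \rho(I)=p(y_I)^2/|I|^{1-1/s}.\]
By (D) and (\ref{large}), $\rho([1,a])\ge a^{1/s}/(4m_J^2)>s^2$. On the other hand, $\rho(I)\le s^2$ when $|I|\le s$. So if we choose $I$ to maximize $\rho$, then $|I|>s$.

Consider a partition of $\N$ into at most $s$ intervals $E$. Each set $I_E=\{i\in I:Ey_i\ne0\}$ is an interval, possibly empty, and $\sum_E|I_E|\le|I|+s\le2|I|$. By bimonotonicity, the choice of $I$, and H\"older's inequality,
\[ \sum_Ep(Ey_I)^2\le\sum_Ep(y_{I_E})^2\le p(y_I)^2\sum_E\Bigl(\frac{|I_E|}{|I|}\Bigr)^{1-1/s}\le2s^{1/s}p(y_I)^2 .\]
Since $s^{1/s}\le2$, the vector $x=y_I/p(y_I)$ is as required. \hfill$\Box$

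\subsection{Rapidly increasing sequences}

\paragraph{Definition 1}
A vector $x$ is {\em concentrated on the levels $[J,J']$, with constant $C$}, if
\[ F_J(x)\le C\qquad\text{and}\qquad\Bigl(\sum_{l>J'}t_l(x)^4\Bigr)^{1/4}\le C2^{-J}.\]
A {\em rapidly increasing sequence (R.I.S.) of level $j$ and constant $C$} is a sequence $x_1<\cdots<x_{a_j}$ whose terms are concentrated, with constant $C$, on pairwise disjoint intervals of levels $I_1,\dots,I_{a_j}\subset[a_j,\infty)$.

\paragraph{Lemma 3}
{\em Let $(x_i)$ be such a sequence, let $a=a_j$, and let $x=\sum_i\pm x_i$ with any signs. Then:
\begin{itemize}
\item[(a)] $t_l(x)\le3C$ for all $l\ge a$, and $t_l(x)\le C/a$ if moreover $l\notin\bigcup_iI_i$;
\item[(b)] $N_{j+1}(x)\le7C\,2^{-j}\sqrt a/m_j$;
\item[(c)] $F_j(x)\le(12C+\gamma_j(x))\sqrt a/m_j$.
\end{itemize}}

{\em Proof } Let $J=\min I_i$. Proposition 1 gives $N_a(x_i)\le F_a(x_i)\le2C$, and $t_l(x_i)\le2Cw_l$ for $l<J$. So, by (\ref{weights}) and (\ref{large}),
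\begin{equation}\label{outside}
\Bigl(\sum_{l\ge a,\ l\notin I_i}t_l(x_i)^4\Bigr)^{1/4}\le2C\sum_{l\ge a}w_l+C2^{-J}\le3C2^{-a}\le\frac C{a^2}.
\end{equation}
Each level belongs to at most one $I_i$, so (a) follows.

We next prove that
\begin{equation}\label{twobounds}
N_a(x)\le3Ca^{1/4}\qquad\text{and}\qquad F_a(x)\le4C\sqrt a .
\end{equation}
For $z\in c_{00}$, let $\Phi(z)$ be the family formed by the numbers $|z(n)|$, $n\ge1$, and $t_l(z)$, $l\ge a$. Its $\ell_4$-norm is $N_a(z)$, and $\Phi(x)\le\sum_i\Phi(x_i)$. The part of $\Phi(x_i)$ indexed by $n\in\ran x_i$ and $l\in I_i$ has norm at most $2C$, and these parts are disjoint for different $i$. The rest of $\Phi(x_i)$ is bounded by (\ref{outside}). Thus $N_a(x)\le2Ca^{1/4}+C/a$, which gives the first bound.

Since $a\le s_{j+1}\le s_a$, we have $A_a^a\le2$. By (C) and (\ref{upper}), $N_a(Ex)^2\le4\sum_iN_a(Ex_i)^2$ for each interval $E$. Summing over a partition gives $F_a(x)^2\le4\sum_iF_a(x_i)^2\le16C^2a$, which is the second bound.

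Now $N_{j+1}\le N_a+\sum_{j<l<a}t_l$. Proposition 1, together with (\ref{weights}), (\ref{large}) and (\ref{twobounds}), yields
\[ V_{s_j}N_{j+1}(x)\le\sqrt{s_j}\,N_a(x)+2F_a(x)\sum_{l>j}w_l\le(3C+4C)\,2^{-j}\sqrt a/m_j .\]
This proves (b). By (B), and since $j\sqrt{s_j}\le\sqrt a$ and $F_{j+1}\le2F_a$,
\[ m_jV_{s_j}t_j(x)\le F_{j+1}(x)+j\sqrt{s_j}\,\gamma_j(x)\le(8C+\gamma_j(x))\sqrt a .\]
As $F_j\le V_{s_j}N_{j+1}+V_{s_j}t_j$, the last two displays give (c). \hfill$\Box$

\paragraph{Lemma 4}
{\em Suppose that $\gamma_j=0$. Then each block subspace contains a vector $x$ with $t_j(x)\ge1$ that is concentrated on the single level $j$, with constant $24$.}

\medskip

{\em Proof } Let $a=a_j$ and $J_1=a$. Given $J_i$, use Lemma 2 to find $x_i$ in the subspace, after the vectors already chosen, with $N_{J_i}(x_i)=1$ and $F_{J_i}(x_i)\le2$. The series $\sum_lt_l(x_i)^4$ converges. So for some $J_{i+1}>J_i$, the vector $x_i$ is concentrated on $[J_i,J_{i+1}-1]$ with constant $2$. After $a$ steps we have a R.I.S. of level $j$ and constant $2$.

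Put $x=m_ja^{-1/2}\sum_ix_i$. Lemma 3 gives $F_j(x)\le24$ and $N_{j+1}(x)\le14\cdot2^{-j}$. Since $N_{j+1}(x_i)\ge N_{J_i}(x_i)=1$, the left inequality in (A) gives $t_j(x)\ge1$. \hfill$\Box$

\section{Construction of a space $X$ in $\XX$}

\subsection{Construction of one level}

Fix $j$, and write $a,b,d,m,s$ for $a_j,b_j,d_j,m_j,s_j$. Note that $2^d=\sqrt a$. Given seminorms $N$ and $\gamma$, we define for $1\le h\le d+1$
\[ P_h=V_{a^h}N,\qquad R_h=P_h\conv(2^{h-d}\gamma),\qquad Q_h=(P_h^2+j^2R_h^2)^{1/2}.\]
All three increase with $h$, and $N\le P_h\le Q_h\le\sqrt2\,jP_h$. We set
\[ S_j(N,\gamma)=\frac1m\Bigl(\frac1d\sum_{h=1}^dQ_h^2\Bigr)^{1/2}.\]
This seminorm increases with $N$ and with $\gamma$.

\paragraph{Lemma 5}
{\em Suppose that $N$ is $A_{j+1}$-good, that $V_{a_{j+1}}N\le2m_{j+1}N$, and that $\gamma\le\sqrt a\,V_aN$. Let $t=S_j(N,\gamma)$ and $N'=(N^4+t^4)^{1/4}$. Then (A)--(D) hold at level $j$, with $N,N',t,\gamma$ in place of $N_{j+1},N_j,t_j,\gamma_j$.}

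\medskip

{\em Proof } We have $P_1\le Q_1\le mt\le Q_d\le P_d+jR_d$ and $R_d\le\min(P_d,\gamma)$. This proves (A) and the right half of (B). If $x=x'+x''$, then
\[ 2^{-d}\gamma(x)\le P_1(x')+2^{1-d}\gamma(x'').\]
Hence $2^{-d}\gamma\le\sqrt2\,R_1$. Since $mt\ge jR_1$, the left half of (B) follows.

The main point is that the term $h=d+1$ is negligible. Indeed $a^{d+1}=s_{j+1}\le a_{j+1}$, so $P_{d+1}\le2m_{j+1}N$, and therefore
\[ P_{d+1}^2\le Q_{d+1}^2\le8j^2m_{j+1}^2N^2=s^{-3}dN^2 .\]
Each $P_h$ and each $Q_h$ is at least $N$. Consequently
\begin{equation}\label{shift}
\sum_{h=2}^{d+1}P_h^2\le(1+s^{-3})\sum_{h=1}^dP_h^2,\qquad
\sum_{h=2}^{d+1}Q_h^2\le(1+s^{-3})\sum_{h=1}^dQ_h^2 .
\end{equation}

To prove (C), let $B=A_{j+1}^b$. Then $B\le\exp(s_{j+1}^{-2})\le\exp(s^{-3}/2)$. For $h\le d$, parts (d) and (a) of Lemma 1 give
\[ P_h\prec_BP_{h+1}\qquad\text{and}\qquad2^{h-d}\gamma\prec_B2^{h+1-d}\gamma .\]
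By parts (c) and (b), $R_h\prec_BR_{h+1}$ and $Q_h\prec_BQ_{h+1}$. Now sum over $h$ by part (b), and apply (\ref{shift}). We find that $t$ is good with constant $B(1+s^{-3})^{1/2}\le A_j$. As $N$ is also $A_j$-good, so is $N'$, again by part (b).

To prove (D), let $G=(d^{-1}\sum_{h=1}^dP_h^2)^{1/2}$, so that $G\le mt\le\sqrt2\,jG$. From $V_aP_h\le P_{h+1}$ and (\ref{shift}) we get
\[ (V_aG)^2\le\frac1d\sum_{h=1}^d(V_aP_h)^2\le2G^2 .\]
Hence $V_at\le2jt$, and $V_aN'\le V_aN+V_at\le(m+2j)t\le2mN'$. \hfill$\Box$

\subsection{Definition of $X$}

Let $\Gamma$ be the countable set of non-zero finitely supported functionals whose coordinates have rational real and imaginary parts. Fix an injection $\sigma$ that assigns an even integer $\sigma(k,f_1,\dots,f_i)\ge a_k$ to each tuple with $k$ odd, $i\ge0$ and $f_1,\dots,f_i\in\Gamma$.

\paragraph{Stage $n$}
For $j>n$, put $t_j^n=\gamma_j^n=0$ and $N_j^n(x)=\|[1,n]x\|_4$. This seminorm is $1$-good by Lemma 1. It also satisfies (D), because $V_{a_j}N_j^n\le\sqrt n\,N_j^n$. We now treat the levels $j=n,n-1,\dots,1$ in turn.

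If $j$ is even, put $\gamma_j^n=0$. If $j$ is odd, call $f_1<\cdots<f_{a_j}$ in $\Gamma$ a {\em special sequence of level $j$ at stage $n$} when
\[ |f_i(x)|\le t^n_{\sigma(j,f_1,\dots,f_{i-1})}(x)\qquad(x\in c_{00},\ 1\le i\le a_j).\]
Only levels larger than $j$ occur in this condition. Put
\begin{equation}\label{gamma}
\gamma_j^n(x)=\sup\Bigl|\sum_if_i(Ex)\Bigr|,
\end{equation}
where the supremum is over these sequences and over all intervals $E$. It is $0$ if there is no such sequence. The $f_i$ are successive and dominated by $N_{j+1}^n$, so the Cauchy--Schwarz inequality gives $\gamma_j^n\le\sqrt{a_j}\,V_{a_j}N_{j+1}^n$. For both parities, define
\[ t_j^n=S_j(N_{j+1}^n,\gamma_j^n),\qquad N_j^n=\bigl((N_{j+1}^n)^4+(t_j^n)^4\bigr)^{1/4}.\]
By Lemma 5 and downward induction, (A)--(D) hold at stage $n$ for all $j\le n$.

\paragraph{The limit}
Downward induction on $j$ also shows that $\gamma_j^n$, $t_j^n$ and $N_j^n$ increase with $n$. Indeed, once this is known above level $j$, a special sequence of level $j$ at stage $n$ remains special at stage $n+1$, and $S_j$ is increasing.

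Since $V_mp(e_i)=p(e_i)$ for every $m$ and $p$, (A) gives $N_j^n(e_i)\le(1+w_j)N_{j+1}^n(e_i)$. So $N_j^n\le2\|\cdot\|_1$ by (\ref{weights}), and all three sequences have finite limits $\gamma_j$, $t_j$, $N_j$. By monotone convergence, $N_j^4=\|\cdot\|_4^4+\sum_{l\ge j}t_l^4$. Each $V_m$ commutes with increasing limits, so (A)--(D) pass to the limit. We let $X$ be the resulting space in $\XX$. It is uniformly convex by Proposition 2.

From now on, a sequence is {\em special} if it is special at some stage. For odd $k$, the seminorm $\gamma_k$ is the supremum in (\ref{gamma}) over all special sequences of level $k$ and all intervals. The terms of such a sequence satisfy $|f_i|\le t_{\sigma(k,f_1,\dots,f_{i-1})}$.

\paragraph{Lemma 6}
{\em Let $j$ be even and let $Y$ be a block subspace. There are $x\in Y$, concentrated on the level $j$ with constant $48$, and $f\in\Gamma$, such that $f(x)=1$, $\ran f\subset\ran x$, and $|f|\le t_j^n$ for all large $n$.}

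\medskip

{\em Proof } Take $x$ from Lemma 4. Choose $n\ge j$ with $\ran x\subset[1,n]$ and $t_j^n(x)>1/2$. By (A), $t_j^n$ is a norm on the finite-dimensional space of vectors supported in $\ran x$. Rational points are dense in its dual ball, so one of them, $f$, has $|f(x)|>1/2$. Extend $f$ by zero coordinates. Bimonotonicity gives $|f|\le t_j^n$ on all of $c_{00}$, and this persists at later stages. Finally, replace $x$ by $x/f(x)$. \hfill$\Box$

\section{$X$ is hereditarily indecomposable}

Let $Y$ and $Z$ be block subspaces and let $k$ be odd. Write $a=a_k$ and $C=48$. We shall find $y\in Y$ and $z\in Z$ with $y+z\ne0$ and
\begin{equation}\label{goal}
\|y-z\|\le\frac{76C}k\,\|y+z\| .
\end{equation}

\paragraph{Choice of the vectors}
For $i=1,\dots,a$ in turn, let $j_i=\sigma(k,f_1,\dots,f_{i-1})$, and let $(x_i,f_i)$ be given by Lemma 6 at level $j_i$. We take $x_i$ after the preceding vectors, in $Y$ for odd $i$ and in $Z$ for even $i$. Then $(f_i)$ is a special sequence of level $k$. The levels $j_i$ are distinct and at least $a$, so $(x_i)$ is a R.I.S. of level $k$ and constant $C$. Put
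\[ y=\sum_{i\ \mathrm{odd}}x_i,\qquad z=\sum_{i\ \mathrm{even}}x_i .\]

\paragraph{Estimation of $\|y+z\|$}
We have $\gamma_k(y+z)\ge\sum_if_i(x_i)=a$. So, by (B),
\[ \|y+z\|\ge t_k(y+z)\ge\frac{k\sqrt a}{2m_k}.\]

\paragraph{Estimation of $\|y-z\|$}
Let $x=y-z$. We claim that $\gamma_k(x)\le7C$. Take a special sequence $(g_i)$ of level $k$ and an interval $E$. Let $r$ be the first index with $g_r\ne f_r$, or $r=a+1$ if there is none. We split $\sum_ig_i(Ex)$ into three parts.
\begin{itemize}
\item For $i<r$ we have $g_i(Ex)=(-1)^{i-1}f_i(Ex_i)$. The indices with $\ran x_i\subset E$ are consecutive and contribute alternating signs. At most two further terms are non-zero, and each has modulus at most $t_{j_i}(x_i)\le F_{j_i}(x_i)\le C$. So this part has modulus at most $1+2C$.
\item If $r\le a$, then $|g_r(Ex)|\le t_{j_r}(x)\le3C$ by Lemma 3(a).
\item For $i>r$, the level $l=\sigma(k,g_1,\dots,g_{i-1})\ge a$ differs from $j_1,\dots,j_a$, because $\sigma$ is injective. Lemma 3(a) gives $|g_i(Ex)|\le t_l(x)\le C/a$. So this part has modulus at most $C$.
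\end{itemize}
The total is at most $1+6C\le7C$, as claimed. Proposition 1 and Lemma 3(c) now give
\[ \|y-z\|\le2F_k(x)\le\frac{38C\sqrt a}{m_k},\]
and (\ref{goal}) follows.

\paragraph{Conclusion}
Let $Y_0$ and $Z_0$ be infinite-dimensional closed subspaces of $X$, and let $0<\delta<1/2$. By the gliding hump principle \cite[Section 1.a]{LT}, there is a block subspace $Y$ such that every $y\in Y$ lies within $\delta\|y\|$ of a vector of $Y_0$. Choose $Z$ for $Z_0$ in the same way, and apply (\ref{goal}) with $76C/k\le\delta$. Since $\|y\|,\|z\|\le\|y+z\|$, we obtain $y_0\in Y_0$ and $z_0\in Z_0$ with $y_0+z_0\ne0$ and
\[ \|y_0-z_0\|\le\frac{3\delta}{1-2\delta}\,\|y_0+z_0\| .\]
If $Y_0+Z_0$ were a topological direct sum, the map $y_0-z_0\mapsto y_0+z_0$ would be bounded. This is impossible, as $\delta$ is arbitrary. So $X$ is hereditarily indecomposable, and the Theorem is proved. \hfill$\Box$

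\medskip

{\em Remark } The norm in \cite{F} has a modulus of convexity of power type, which the estimate in Proposition 2 does not give for ours. Nothing is lost by this. Every uniformly convex space has an equivalent norm with a modulus of power type \cite{P}, and hereditary indecomposability is unaffected by renorming.

\end{document}
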